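\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{Optimal Washout Bounds on the Weak Scale Seesaw, Heavy Mass Splittings, and the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the erasure of a pre-existing baryon asymmetry by weak scale Type I and Type III seesaw mediators, keeping spectator processes, coherence among the heavy states, and gauge annihilations. For any number of mediators with a compressed spectrum, and for all Yukawa couplings, we prove an exponential bound on the surviving asymmetry once the splittings exceed a threshold, about 1 MeV for triplets. The light neutrinos enter only through the smallest diagonal entry of their mass matrix, and at large splitting the exponent is optimal to about 7\%. This replaces earlier limits based on a parameter scan and extends them to the normal hierarchy, where TeV triplets require $|m_{ee}|<6$ meV. For degenerate mediators we obtain the washout rate in closed form, as a quantum Fisher information. Finally we show that annihilations freeze lepton-number-violating oscillations in the plasma. A pair of 1 TeV triplets split by ten times their width decays like Majorana particles at the LHC, yet can preserve more than 5\% of the asymmetry.
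\end{abstract}

\maketitle

\section{Introduction}

The origin of neutrino masses is unknown, and so is that of the baryon asymmetry. If the seesaw mechanism operates near the weak scale, the two questions are linked in a way that the LHC can test. The mediators can be pair produced, through a $Z'$ if they are singlets (Type I~\cite{TypeI}) or through the electroweak interactions if they are triplets (Type III~\cite{TypeIII}). They also violate lepton number while sphalerons are active, and so threaten any asymmetry made earlier.

Blanchet, Chacko and Mohapatra~\cite{BCM} turned this observation into predictions. Allowing the asymmetry to drop by at most a factor of $10^6$, they found that the lightest singlet must lie below 1 TeV for an inverted hierarchy, and below 300 GeV for quasi-degenerate light neutrinos. For triplets they found 300 GeV and 170 GeV. They obtained no mass bound for a normal hierarchy. These limits rest on a scan of Yukawa couplings, omit spectator processes, and set aside nearly degenerate mediators.

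In this letter we remove these three restrictions for mediators of comparable mass. Our results are as follows.
\begin{itemize}
\item Above a threshold in the heavy mass splitting, every initial asymmetry is erased exponentially, for all Yukawa couplings and any number of mediators. The exponent is fixed by
\be
m_0\equiv\min_\alpha|(m_\nu)_{\alpha\alpha}|
\ee
and is nearly optimal. For some Majorana phases the limits of Ref.~\cite{BCM} tighten, for example from 1 TeV to 540 GeV. For others we show that no limit exists. For triplets there are new limits in the normal hierarchy.
\item For degenerate mediators the washout rate is an explicit function of $m_\nu$ and the active-heavy mixing. Its sharp lower bound \emph{falls} as the Yukawa couplings grow.
\item Gauge annihilations protect the asymmetry even when the splitting $\Delta M$ is much larger than the width $\Gamma$. Unsuppressed lepton number violation in the decays of these particles therefore does not imply washout.
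\end{itemize}

Several earlier works are close to ours. Ref.~\cite{BHJ} showed that interference suppresses the washout by a quasi-Dirac pair when $\Delta M\ll\Gamma$, and found the usual rate for $\Delta M\gg\Gamma$. It applied the same criterion to triplets. We recover its result in the absence of annihilations. The slow modes of two singlets without gauge interactions are analyzed in Refs.~\cite{KST,HLRS}. Related bounds linking heavy neutrino couplings to light neutrino data appear in Refs.~\cite{DKR,Drewes}. The damping of oscillations by flavor-blind annihilations is known for lepton doublets~\cite{Beneke}, dark matter~\cite{DM} and pseudo-Dirac fermions in baryogenesis~\cite{IMR}. To our knowledge it has not been applied to washout by seesaw mediators. Collider tests of high scale baryogenesis were developed in Ref.~\cite{DHH}. They can be evaded with additional long-lived fields~\cite{FMP}, whereas we need no such fields.

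To see why annihilations matter, consider a Dirac fermion $\Psi$ that carries lepton number, with a small splitting $\Delta M$ between its two Majorana components. In vacuum $\Psi$ oscillates into $\bar\Psi$ unless it decays first. In the plasma it can also annihilate with a $\bar\Psi$, but not with a $\Psi$, and this interrupts the oscillation. The conversion rate is then of order
\be
\frac{\Delta M^2}{\Gamma+2\Gamma_{\rm ann}} .
\ee
For 1 TeV triplets near sphaleron decoupling, $\Gamma_{\rm ann}\sim10^5$ eV, while seesaw-sized couplings give $\Gamma\lesssim10$ eV. The plasma thus conserves lepton number far better than the vacuum does. A general analysis must also deal with two complications.
\begin{itemize}
\item Spectator processes couple the three lepton flavors, and the heavy states can store part of the asymmetry. The flavors cannot be followed one at a time.
\item Oscillations do not by themselves dissipate anything. They erase a charge only by turning it into a perturbation that collisions can damp.
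\end{itemize}

We set up the equations and prove the general results in the section on Type I, and then apply them to Type III. We keep the criterion of a factor $10^6$, and take sphalerons to decouple at $T_{\rm dec}=130$ GeV~\cite{sph}. As in Ref.~\cite{BCM}, we use the tree-level seesaw formula and Maxwell-Boltzmann rates for decays and inverse decays, and neglect thermal masses. Our proofs concern the resulting kinetic equations.

\section{The Type I Seesaw}

Consider $n\geq2$ Majorana multiplets with $d$ components each, so that $d=1$ here and $d=3$ in the next section. Their masses satisfy $|M_i-M|\ll T$. Their gauge interactions do not depend on $i$ and keep them in kinetic equilibrium. We rescale the Yukawa couplings as
\be
y_{\alpha i}=\frac{\lambda_{\alpha i}v}{\sqrt{M_im_\star}},\qquad yy^T=\frac{m_\nu}{m_\star},
\ee
with $v=174$ GeV and $m_\star=1.08$ meV. Then $K_{i\alpha}=|y_{\alpha i}|^2$ is a partial width in units of $H_M=1.42\,{\rm meV}\,(M/{\rm TeV})^2$, the Hubble rate at $T=M$. We write $K_\alpha=\sum_iK_{i\alpha}$ and $K=\sum_\alpha K_\alpha$. The triangle inequality gives
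\be\label{tri}
K_\alpha\geq|(m_\nu)_{\alpha\alpha}|/m_\star\geq m_0/m_\star .
\ee

Let $\ell_\alpha$ be the density of $L_\alpha-B/3$ in Standard Model particles, in units of $T^3/6$. Let $u_\alpha$ be the sum of the lepton doublet and Higgs chemical potentials, divided by $T$. With sphalerons and all charged fermion Yukawa couplings in equilibrium~\cite{NNRR},
\be
\ell_\alpha=(\chi u)_\alpha=3u_\alpha-\tfrac{20}{99}\sum_\beta u_\beta,\quad B=-\tfrac{28}{79}\sum_\alpha\ell_\alpha .
\ee
The eigenvalues of $\chi$ are $3$, $3$ and $79/33$.

The heavy states have a matrix of densities $\varrho=n^{\rm eq}(1+\xi)$. We split $\xi=\sigma+\eta$, with $\sigma$ real symmetric and $\eta$ imaginary antisymmetric. With $z=M/T$, a prime for $d/dz$, and $\cK_j$ the modified Bessel functions, define
\be
\epsilon=\frac{6d}{\pi^2}z^2\cK_2(z),\qquad w=-z\epsilon'=\frac{6d}{\pi^2}z^3\cK_1(z).
\ee
Here $\epsilon=6n^{\rm eq}/T^3\leq36/\pi^2$.

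The collision terms are the standard ones~\cite{DMPT,DM}. Decays and inverse decays involving leptons carry the matrix $\frac12y^*_{\alpha i}y_{\alpha j}$ and the potential $u_\alpha$. Those involving antileptons carry the conjugate matrix and $-u_\alpha$. Annihilations add $-\langle\sigma v\rangle_{\rm ann}[\frac12\{\varrho,\varrho^T\}-(n^{\rm eq})^2]$ to $\dot\varrho$, which at linear order damps $\sigma$ and leaves $\eta$ alone. The linearized equations are
\begin{align}
\ell_\alpha'&=-w\,{\rm Re}(Ey^\dagger)_{\alpha\alpha},\label{k1}\\
(\epsilon\eta)'&=w\left[P(y^\dagger E)+\cH\sigma\right],\label{k2}\\
(\epsilon\sigma)'&=w\left[\cH\eta-(\cR+A)\sigma\right].\label{k3}
\end{align}
Here $u$ also denotes ${\rm diag}(u_\alpha)$, and
\begin{align}
E&=uy-y\eta,& \cR\sigma&=\tfrac12\{{\rm Re}\,y^\dagger y,\sigma\},\nonumber\\
\cH\xi&=-i[h,\xi],& h&={\rm diag}(M_i-M)/H_M,\\
A&=\frac{2\Gamma_{\rm ann}\cK_2}{H_M\cK_1},&\Gamma_{\rm ann}&=n^{\rm eq}\langle\sigma v\rangle_{\rm ann}.\nonumber
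\end{align}
We use $\langle X,Y\rangle={\rm Re\,tr}\,X^\dagger Y$ and its norm $\|X\|$, and $P$ is the orthogonal projection onto imaginary antisymmetric matrices. The operator $\cH$ is antisymmetric, and $0\leq\cR\leq K$. We have dropped a source $-\epsilon'\mathbf 1$ from Eq.~(\ref{k3}). It drives resonant leptogenesis, and its contribution does not depend on the initial asymmetry.\footnote{Thermal masses from the Yukawa couplings would shift $h$ by terms of order $K$. They are negligible for $\Delta M\gg\Gamma$, which holds in our numerical example and is understood in the quoted limits.}

We measure the size of an asymmetry by its free energy,
\be
F=u^T\chi u+\epsilon\|\xi\|^2,\qquad S=\sqrt{F(z_f)/F(z_{\rm in})},
\ee
with $z_{\rm in}\leq1/2$ and $z_f=M/T_{\rm dec}$. The Cauchy-Schwarz inequality gives $(\sum_\alpha\ell_\alpha)^2\leq\frac{79}{11}F$, with equality for a flavor-universal asymmetry with $\xi=0$. For such an initial state $|B_f/B_{\rm in}|\leq S$. In general $S$ bounds $B_f$ relative to the size of the initial charges. Equations~(\ref{k1})--(\ref{k3}) imply
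\begin{align}
F'&=-2w\cD+(w/z)\|\xi\|^2,\label{Fp}\\
\cD&=\|E\|^2+\langle\sigma,(\cR+A)\sigma\rangle .
\end{align}

Our first result is the following. Take any $0<k\leq\min_\alpha K_\alpha$ and $0<\delta<1$. By Eq.~(\ref{tri}), $k=m_0/m_\star$ is allowed for all Yukawa couplings. Put $s=3k/\delta+2$ and $\Delta=\min_{i\neq j}|h_i-h_j|$. Suppose that, for some $0<b\leq1/3$,
\be\label{hyp}
A\geq s/b^2,\qquad\Delta^2\geq s\,(A+K)
\ee
throughout $1/2\leq z\leq z_f$. Then every initial state obeys
\begin{multline}\label{main}
S\leq1.03\sqrt{\frac{1+b}{1-b}}\\
\times\exp\Big\{-(1-b)(1-\delta)\frac{2dk}{\pi^2}\big[I(z_f)-I(\tfrac12)\big]\Big\},
\end{multline}
where $I(z)=\int_0^zt^3\cK_1(t)\,dt$ and $I(\frac12)=0.037$.

To prove this, note first that Eq.~(\ref{Fp}) gives $F'\leq-(\epsilon'/\epsilon)F$. Before $z=1/2$, $\sqrt F$ therefore grows by at most $[\epsilon(0)/\epsilon(\frac12)]^{1/2}<1.03$.

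Next, let $x$ be the operator norm of $\eta$. The eigenvalues of $\eta$ come in opposite pairs, so $x^2\leq\|\eta\|^2/2$. Row $\alpha$ of $E$ has norm at least $\sqrt k\,(|u_\alpha|-x)_+$, where $(t)_+=\max(t,0)$. For $a\geq0$ one has $(a-x)_+^2\geq(1-\delta)a^2-(1/\delta-1)x^2$. Summing over flavors,
\be\label{Eb}
\|E\|^2\geq(1-\delta)k|u|^2-\tfrac32k(1/\delta-1)\|\eta\|^2 .
\ee

The negative term must be paid for by the oscillations, which do not appear in $\cD$. We expose them by adding a cross term to $F$, a device from the theory of hypocoercivity~\cite{Villani}. Define the real symmetric matrix $\cB\eta$ by
\be
(\cB\eta)_{ij}=-is\,\eta_{ij}/(h_i-h_j),\qquad(\cB\eta)_{ii}=0 .
\ee
Then $\langle\cB\eta,\cH\eta\rangle=s\|\eta\|^2$ and $\cB\cH\sigma=-s\sigma_{\rm off}$, where $\sigma_{\rm off}$ is the off-diagonal part of $\sigma$. By Eq.~(\ref{hyp}), the operator norm $\beta=s/\Delta$ of $\cB$ satisfies $\beta^2(A+K)\leq s$, and so $\beta\leq b$. The function
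\be
G=\tfrac12F-\epsilon\langle\cB\eta,\sigma\rangle
\ee
thus lies between $(1-b)F/2$ and $(1+b)F/2$. Its derivative is
\begin{align}
-G'/w={}&\cD-\frac{\|\xi\|^2}{2z}+s\|\eta\|^2-s\|\sigma_{\rm off}\|^2\nonumber\\
&+\langle\cB P(y^\dagger E),\sigma\rangle\nonumber\\
&-\langle\cB\eta,(\cR+A-1/z)\sigma\rangle .
\end{align}
The second line is bounded in magnitude by
\be
\beta\sqrt K\,\|E\|\|\sigma\|\leq b^2\|E\|^2+\tfrac14A\|\sigma\|^2 .
\ee
Since $0\leq\cR+A-1/z\leq\cR+A$, the third line is bounded in magnitude by $\frac12\langle\sigma,(\cR+A)\sigma\rangle+\frac s2\|\eta\|^2$. Using $1/2z\leq1$, we find
\begin{align}
-G'/w\geq{}&(1-b^2)\|E\|^2+(s/2-1)\|\eta\|^2\nonumber\\
&+(A/4-s-1)\|\sigma\|^2 .
\end{align}
Now insert Eq.~(\ref{Eb}), $s/2-1=3k/2\delta$ and $A\geq9s$. The coefficients of $\|\eta\|^2$ and $\|\sigma\|^2$ are both at least $3k/2$, which exceeds $k\epsilon/3$. Since $|u|^2\geq u^T\chi u/3$,
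\begin{align}
-G'&\geq(1-b^2)(1-\delta)\tfrac k3\,wF\nonumber\\
&\geq(1-b)(1-\delta)\tfrac{2k}3\,wG .
\end{align}
Integrating gives Eq.~(\ref{main}).

For very large splittings the coherences average out, and the heavy states obey the usual incoherent Boltzmann equations. No condition on $A$ is then needed, and the masses need not be close. With $z_i=M_i/T$,
\be
\frac{d\ell_\alpha}{d\ln(1/T)}=-\sum_iK_{i\alpha}\,z_iw(z_i)\,u_\alpha .
\ee
Applying Eq.~(\ref{tri}) to the derivative of $u^T\chi u$ gives
\be\label{inc}
\ln\frac1S\geq\frac{m_0}{3m_\star}\int d\ln(1/T)\,\min_i\,z_iw(z_i).
\ee
For a compressed spectrum and $z_{\rm in}\to0$ this is
\be\label{simple}
\ln\frac1S\geq\frac{2d}{\pi^2}\,\frac{m_0}{m_\star}\,I(z_f).
\ee
If heavy masses well above $T_{\rm dec}$ are spread over a factor of two, about half of the exponent remains. For widely separated masses Eq.~(\ref{inc}) is weak, and flavor coupling is known to be important~\cite{ADJK}.

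Equation~(\ref{simple}) is nearly optimal for every $m_\nu$ with $m_0>0$. Let $\alpha$ be the flavor that attains $m_0$, and choose
\be
y_{\beta1}=\frac{(m_\nu)_{\beta\alpha}}{\sqrt{m_\star(m_\nu)_{\alpha\alpha}}} .
\ee
The symmetric matrix $m_\nu/m_\star-y_{\cdot1}y_{\cdot1}^T$ has a vanishing row and column $\alpha$. It can be generated by two more mediators that do not couple to that flavor. This model has $K_\alpha=m_0/m_\star$.

Its slowest mode decays as $\exp(-\omega\int w\,dz)$, where $\omega$ is the minimum of $\sum_\beta K_\beta u_\beta^2/u^T\chi u$. Taking $u$ along $\alpha$ gives $\omega\leq\frac{99}{277}K_\alpha$, to be compared with $\frac13K_\alpha$ in Eq.~(\ref{simple}). The ratio is $297/277=1.072$. The mode obeys $(K_\beta-3\omega)u_\beta=-\frac{20}{99}\omega\sum_\gamma u_\gamma$, so it carries baryon number unless two of the $K_\beta$ coincide.

\subsection{Neutrino mass patterns}

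Requiring $S>10^{-6}$ in Eq.~(\ref{simple}) gives
\be\label{mb}
I(M/T_{\rm dec})<\frac{73.6\ {\rm meV}}{d\,m_0}.
\ee
Table~\ref{tab} shows the resulting limits. They follow from tabulated Bessel functions through $I=3\int_0^z\cK_0-z^3\cK_2-z^2\cK_1-3z\cK_0$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccc}
$M$ (GeV)&$I(z_f)$&$m_0$, Type I&$m_0$, Type III\\ \hline
195&0.628&117&39\\
260&1.148&64&21\\
390&2.285&32&10.7\\
520&3.235&23&7.6\\
650&3.882&19&6.3\\
910&4.490&16.4&5.5\\
$\gg1000$&$3\pi/2$&15.6&5.2
\end{tabular}
\end{ruledtabular}
\caption{Values of $m_0$, in meV, above which any asymmetry drops by more than $10^6$, from Eq.~(\ref{mb}).}\label{tab}
\end{table}

For an inverted hierarchy we take $m_3=0$, $m_1=49.5$ meV, $m_2=50.3$ meV, $s_{12}^2=0.303$, $s_{13}^2=0.0224$, $s_{23}^2=0.55$ and $\delta_{\rm CP}=270^\circ$, close to the global fit~\cite{NuFit}. When the Majorana phase maximizes $|m_{ee}|$, we have
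\be
m_0\simeq m_2(c_{23}^2-s_{23}^2s_{13}^2)\simeq22\ {\rm meV},
\ee
and so $M<540$ GeV. The smallest $m_0$ over all Majorana phases is
\be\label{low}
m_2|U_{\mu2}|^2-m_1|U_{\mu1}|^2=8.8\ {\rm meV}.
\ee
At this phase the model constructed above has a mode with $S>2\times10^{-4}$, however heavy the singlets are. The 1 TeV limit thus fails on an open set of parameters.

For quasi-degenerate neutrinos at 0.1 eV with $m_\nu\propto\mathbf 1$ we find $M<210$ GeV. However, the three $|U_{\tau i}|^2$ can form a triangle. There are then phases for which $m_{\tau\tau}$ is arbitrarily small, and again no limit exists.

\subsection{Degenerate right-handed neutrinos}

We now drop the condition on the splitting. For any state, any $h$ and any $A$,
\be
\cD\geq W_0(u)\equiv\min_\eta\|uy-y\eta\|^2 .
\ee
For exact degeneracy $W_0$ is the washout rate itself, whenever the charge stored in the heavy states can be neglected. Indeed, setting the left sides of Eqs.~(\ref{k2}) and (\ref{k3}) to zero gives $\ell'_\alpha=-\frac w2\,\partial W/\partial u_\alpha$, with
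\be\label{W}
W=\min_\eta\left[\|uy-y\eta\|^2+\langle\cH\eta,(\cR+A)^{-1}\cH\eta\rangle\right].
\ee
Hence $W_0\leq W\leq\sum_\alpha K_\alpha u_\alpha^2$. The rate used in Ref.~\cite{BCM} is the largest possible one, and annihilations can only lower $W$.

The function $W_0$ can be found in closed form for any $n$. Introduce the $6\times6$ matrices
\be
\mathcal G=\begin{pmatrix}yy^\dagger&m_\nu/m_\star\\m_\nu^*/m_\star&y^*y^T\end{pmatrix},\qquad
\mathcal U=\begin{pmatrix}u&0\\0&-u\end{pmatrix}.
\ee
Here $yy^\dagger=M\theta\theta^\dagger/m_\star$, with $\theta=\lambda v/M$ the active-heavy mixing. In an eigenbasis of $\mathcal G$, with eigenvalues $g_a$,
\be\label{QFI}
W_0(u)=\frac14\sum_{g_a+g_b>0}\frac{(g_a-g_b)^2}{g_a+g_b}\,|\mathcal U_{ab}|^2 .
\ee
This is one eighth of the quantum Fisher information of $\mathcal G$ under the lepton number rotation $\mathcal U$. The derivation is the usual minimization over purifications~\cite{QFI}.

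Stack $y$ on $y^*$ to form $\mathcal Y$, so that $\mathcal G=\mathcal Y\mathcal Y^\dagger$ and
\be
\|\mathcal U\mathcal Y-\mathcal Y\xi\|^2=2\|E\|^2+2\|y\sigma\|^2 .
\ee
The minimum over Hermitian $\xi$ is $2W_0$. In the singular bases of $\mathcal Y$, each pair $a<b$ contributes
\be
|\sqrt{g_b}\,\mathcal U_{ab}-\sqrt{g_a}\,\xi_{ab}|^2+|\sqrt{g_a}\,\mathcal U_{ab}-\sqrt{g_b}\,\xi_{ab}|^2 .
\ee
Its minimum is $|\mathcal U_{ab}|^2(g_a-g_b)^2/(g_a+g_b)$, also when one eigenvalue is zero. The diagonal terms and those involving the kernel of $\mathcal Y$ can be made to vanish. This proves Eq.~(\ref{QFI}).

The antisymmetry of $\eta$ gives the identity $Ey^T+yE^T=\{u,m_\nu\}/m_\star$. The trace norm $\|\cdot\|_1$ of the left side is at most $2\sqrt K\|E\|$. Therefore
\be\label{CR}
W_0(u)\geq\frac{\|\{u,m_\nu\}\|_1^2}{4Km_\star^2},\qquad
W_0(\mathbf 1)\geq\frac{(\sum_jm_j)^2}{Km_\star^2}.
\ee
These hold for every splitting. They replace the incoherent inequality $K\geq\sum_jm_j/m_\star$, and the next example saturates the second one.

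\subsubsection{Example: a quasi-Dirac pair}

Take $n=2$, with nonzero light masses $m_a$ and $m_b$. Then $\eta=xJ$, where $J$ is the second Pauli matrix and $x$ now carries a sign. The couplings $y_{\pm\alpha}=(y_{\alpha1}\pm iy_{\alpha2})/\sqrt2$ reproduce any such light spectrum and mixing if
\be\label{pair}
y_{\pm\alpha}=t^{\pm1}\,\frac{\sqrt{m_a}\,U_{\alpha a}\pm i\sqrt{m_b}\,U_{\alpha b}}{\sqrt{2m_\star}},
\ee
with $t$ arbitrary~\cite{BHJ}. Let $K_{\pm\alpha}=|y_{\pm\alpha}|^2$ and $K_\pm=\sum_\alpha K_{\pm\alpha}$. Then
\begin{gather}
4K_+K_-=(m_a+m_b)^2/m_\star^2,\\
\|E\|^2=\sum_\alpha\left[K_{+\alpha}(u_\alpha-x)^2+K_{-\alpha}(u_\alpha+x)^2\right].
\end{gather}
Minimizing over $x$ gives $W_0(\mathbf 1)=4K_+K_-/K$, which is equality in Eq.~(\ref{CR}).

For large $t$, the charge $\cQ=\sum_\alpha\ell_\alpha+2\epsilon x$ is nearly conserved. From Eqs.~(\ref{k1}) and (\ref{k2}),
\be\label{Qp}
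\cQ'=-w\Big[2\sum_\alpha K_{-\alpha}(u_\alpha+x)+\langle\cH J,\sigma\rangle\Big].
\ee
Since $\|\cH J\|^2=2\Delta^2$, the Cauchy-Schwarz inequality gives
\be\label{q}
|\cQ'|\leq w\sqrt{q\cD},\qquad q=4K_-+2\Delta^2/A .
\ee

To leading order the fast reactions set $u_\alpha=x$, so that $\cQ=cx$ with $c=79/11+2\epsilon$. For $A\gg K$ they also set $\sigma=\cH\eta/A$. Equation~(\ref{Qp}) then becomes $\cQ'=-(wq/c)\,\cQ$. Keeping $\cR$ replaces $A$ by $A+K/2$. At $A=0$ the splitting then contributes $K(\Delta M/\Gamma)^2$ to $q$, with $\Gamma=KH_M/2$, in agreement with Ref.~\cite{BHJ}.

We now turn this leading-order solution into a bound. Let $e$ be the state with $u_\alpha=x=1$ and $\sigma=0$. In the inner product defined by $F$, a state $\psi$ has the component $x_0e$ along $e$, with $x_0=\cQ/c$. Put
\be
\tilde F=F-cx_0^2,\qquad\zeta=\tilde F/(cx_0^2).
\ee
Suppose that for some $\Lambda\geq100$, throughout $1/2\leq z\leq z_f$,
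\begin{gather}
K_{+\alpha}\geq3\Lambda,\qquad A\geq4\Lambda,\nonumber\\
p^2\equiv\Big(\sqrt q+\frac{3}{2\sqrt\Lambda}\Big)^2\leq\frac\Lambda{10}.\label{hyp2}
\end{gather}
Suppose also that $\zeta\leq0.02$ at $z=1/2$, meaning that the charge is shared in near equilibrium among the species. Then $\zeta\leq0.02$ at all later times, and
\be\label{surv}
\ln\left|\frac{\cQ(z_f)}{\cQ(1/2)}\right|\geq-0.01-1.04\int_{1/2}^{z_f}\frac{wp^2}{c}\,dz .
\ee

For the proof, the first line of Eq.~(\ref{hyp2}), together with $\chi\leq3$ and $\epsilon<4$, gives
\be
\cD\geq\Lambda F(\psi-xe)=\Lambda\left[\tilde F+c(x-x_0)^2\right].
\ee
With $r=\sqrt\cD/|x_0|$, this implies $r^2\geq c\Lambda\zeta$ and $|x-x_0|\leq r|x_0|/\sqrt{c\Lambda}$. We also have $\|\sigma\|^2\leq\cD/4\Lambda$. From Eq.~(\ref{Fp}),
\be
\tilde F'=-2w\cD-2x_0\cQ'+\frac wz\left(2x^2-2x_0^2+\|\sigma\|^2\right).
\ee
For $z\geq1/2$ and $c\geq79/11$, the last term is at most $wx_0^2(3r/\sqrt\Lambda+2r^2/\Lambda)$. Equation~(\ref{q}) gives $(\ln|\cQ|)'\geq-wpr/c$. Since $c$ decreases, $(\ln cx_0^2)'\geq-2wpr/c$. Combining these,
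\be
\zeta'\leq\frac{2w}c\left[-0.99\,r^2+(1+\zeta)\,pr\right].
\ee
At $\zeta=0.02$ we have $r>0.37\sqrt\Lambda$ and $p<0.32\sqrt\Lambda$, so $\zeta'<0$. Thus $\zeta$ cannot exceed 0.02, and $\cQ$ cannot vanish. Finally,
\be
\Big(\ln|\cQ|-\frac\zeta2\Big)'\geq\frac wc\left(0.99\,r^2-2.02\,pr\right)\geq-1.04\,\frac{wp^2}c,
\ee
which integrates to Eq.~(\ref{surv}).

If $m_0>0$, every $K_{+\alpha}$ grows as $t^2$ while $K_-\to0$. Some condition on the splitting is therefore necessary in Eq.~(\ref{main}). The scale that decides between erasure and survival is $\Delta^2\sim A$.

\section{Type III Seesaw}

For triplets $d=3$ and the annihilation rate is known. The threshold cross section is $\langle\sigma v\rangle_{\rm ann}=37\pi\alpha_2^2/12M^2$~\cite{Triplet}. With $\alpha_2=0.033$ it gives
\be\label{A}
A(z)\simeq4.5\times10^{12}\,\frac{{\rm TeV}}M\,\frac{\cK_2^2(z)}{z\cK_1(z)} .
\ee
For $M=1$ TeV this falls from $3\times10^{14}$ at $z=1/2$ to $1.8\times10^8$ at $z_f=7.7$. Velocity and Sommerfeld corrections change it by factors of order one near $z_f$. At small $z$ it is an overestimate, which is conservative in the condition on $\Delta$.

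We first apply Eq.~(\ref{main}), with $\delta=0.02$ and $k$ at the values in Table~\ref{tab}. For $M\lesssim1.5$ TeV, Eq.~(\ref{hyp}) holds with $b<0.03$ once $\Delta M\gtrsim1$ MeV. The entries for $m_0$ then rise by less than 10\%.

For the inverted hierarchy with maximal $|m_{ee}|$, Eq.~(\ref{mb}) gives $M<260$ GeV. By Eq.~(\ref{low}), $M<460$ GeV holds for \emph{all} Majorana phases at $\delta_{\rm CP}=270^\circ$. Both values are well below the ATLAS limit of 910 GeV for flavor-democratic decays~\cite{ATLAS}.

For the normal hierarchy, which current fits prefer~\cite{NuFit}, take $m_1\leq15$ meV. The data give $|U_{\mu3}|^2,|U_{\tau3}|^2>0.40$, so
\be
|m_{\mu\mu}|,\,|m_{\tau\tau}|\geq0.40\,m_3-0.60\,m_2>10\ {\rm meV}.
\ee
For $M\geq910$ GeV, only the electron flavor can then protect the asymmetry. Equation~(\ref{main}) requires
\be
K_e<5.3,\qquad|m_{ee}|<6\ {\rm meV}.
\ee
This limits the electronic partial width of every triplet. Since $K\geq\sum_jm_j/m_\star>54$, electron flavor makes up less than 10\% of the summed widths. Conversely, $|m_{ee}|=10$ meV would force $M\lesssim400$ GeV.

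We now turn to small splittings. Use $c\geq79/11$, $\int w\,dz\leq27/\pi$ and $\cK_1\leq\cK_2$ in the integral of Eq.~(\ref{surv}). With Eq.~(\ref{A}) and the inverted hierarchy, we obtain
\be\label{num}
\int\frac{wq}c\,dz\lesssim\frac{10^4}{K_+}+\left(\frac{\Delta M}{58\ {\rm eV}}\right)^2\left(\frac M{\rm TeV}\right)^2 .
\ee
For the normal hierarchy $10^4$ is replaced by $3.5\times10^3$. At large coupling, a 1 TeV pair therefore loses less than a factor of $10^6$ for splittings up to about 200 eV.

As a concrete case, take the inverted hierarchy with maximal $|m_{ee}|$, and
\be
M=1\ {\rm TeV},\qquad K_+=10^4,\qquad\Delta M=70\ {\rm eV}.
\ee
By Eq.~(\ref{pair}) each flavor has at least 15\% of $K_+$, so we may take $\Lambda=500$. Since $p^2<30$, Eq.~(\ref{hyp2}) holds. Equation~(\ref{num}) gives 2.5, and replacing $q$ by $p^2$ adds less than 0.25. By Eq.~(\ref{surv}), more than 5\% of $\cQ$ survives. At decoupling $\epsilon=0.028$, and $\zeta\leq0.02$ then implies that the triplets hold at most about 2\% of it. The rest is in Standard Model particles, with $B=-\frac{28}{79}\sum_\alpha\ell_\alpha$.

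The width in this example is $\Gamma=7$ eV, one tenth of the splitting. The usual ratio of lepton-number-violating to conserving decays, $\Delta M^2/(\Delta M^2+2\Gamma^2)$~\cite{AHN}, is 0.98. The LHC would see Majorana-like triplets decaying into all three flavors, at more than three times the mass limit of Ref.~\cite{BCM}. Without annihilations, Ref.~\cite{BHJ} would give an effective washout parameter above $10^3$ in every flavor, and nothing would survive.

\section{Conclusion}

We have shown that, for a compressed spectrum with splittings above a threshold, the washout by Type I and Type III mediators is bounded in terms of the smallest diagonal entry of $m_\nu$. The bound holds for all Yukawa couplings and is nearly optimal. It identifies the Majorana phases for which a mass limit exists, and for triplets it extends the limits to the normal hierarchy. For degenerate mediators the rate is given by Eq.~(\ref{QFI}) and bounded below by Eq.~(\ref{CR}).

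Gauge annihilations protect the asymmetry at splittings well above the width. A discovery of TeV triplets with lepton-number-violating decays would therefore not by itself rule out high scale baryogenesis. One would also have to exclude a splitting of the order of 100 eV, for instance by resolving the oscillations.

We have not treated the Type II seesaw or widely separated heavy masses. For triplet splittings between a few hundred eV and 1 MeV we have only the rate in Eq.~(\ref{W}) and the leading-order solution for a pair. Thermal corrections to the rates will shift the numerical limits, especially those below about 300 GeV.

\end{document}
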